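# Local Cohomology at Monomial Ideals from a Single Complex

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $R=k[X_1,\ldots,X_n]$ be a polynomial ring over a field, with its $\mathbf Z^n$-grading. Local cohomology at a monomial ideal depends only on its radical, so we fix a squarefree monomial ideal $B$, with minimal monomial generators $m_1,\ldots,m_r$, and put $B^{[d]}=(m_1^d,\ldots,m_r^d)$. We give a short proof of the two main theorems of Mustață [2000].

The first says that the natural map
$$\operatorname{Ext}^i_R(R/B^{[d]},R)\longrightarrow H^i_B(R)$$
is injective, and that its image is the part of $H^i_B(R)$ in degrees $\geq(-d,\ldots,-d)$.

The second provides a canonical filtration of $\operatorname{Ext}^i_R(R/B,R)$ with quotients
$$M_l/M_{l-1}\cong\bigoplus_{|I|=l}\big(R/P_I(I)\big)^{\beta_{l-i,I}(B^\vee)}.$$
Here $I\subset\{1,\ldots,n\}$ is identified with its $0$-$1$ vector, $P_I=(X_j\mid j\in I)$, and the exponents are Betti numbers of the Alexander dual $B^\vee$.

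For example, $B=(X_1X_2,X_1X_3,X_2X_3)\subset k[X_1,X_2,X_3]$ is its own dual, and it has two syzygies of degree $(1,1,1)$. For $i=2$ the module $M_2$ is the sum of the three modules $R/P_I(I)$ with $|I|=2$, and $M_3/M_2\cong k(1,1,1)^2$.

We read both theorems off the graded injective resolution $E$ of $R$, which has an explicit monomial basis. The two sides of the natural map are the cohomology of two subcomplexes $D\subset\Gamma$ of $E$. In degrees $\geq(-d,\ldots,-d)$ these subcomplexes are equal, and in every other degree $D$ is contractible. This is the first theorem. In each degree, $\Gamma$ is a graded piece of the Koszul complex of $B^\vee$. This gives the Betti numbers, and the filtration is obtained by counting the negative coordinates of a degree.

Mustață proves the first theorem by comparing the Taylor resolutions of the ideals $B^{[d]}$. For the second he passes to a simplicial complex on the generators of $B$, applies the nerve theorem and the formula of Hochster [1977], and then analyzes annihilators in the quotients. Yanagawa [2000, 2001] and Miller [2000] obtain results of this kind from the theory of squarefree and straight modules, Alexander duality functors and the Čech hull. The injectivity statement goes back to Lyubeznik [1984], and Singh and Walther [2007] prove it using pure endomorphisms and local duality. The proof below needs none of these tools. One complex serves for both theorems and all $d$, so there are no maps between resolutions to construct, and its properties are verified in a few lines.

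The complex $E$ itself is well known: up to a shift, it is the graded dualizing complex of $R$. Miller and Sturmfels [2005, Chapter 13] use it to derive Terai's formula for the Hilbert series of $H^i_B(R)$. The argument closest to ours is in Helm and Miller [2003, §4], who compare Ext with local cohomology inside an injective resolution. For the polynomial ring, their comparison for the canonical module gives the equality of $D$ and $\Gamma$ when $d=1$. What we add is the description (3) of $D$ for every $d$, its contraction in the remaining degrees, and the direct passage from $\Gamma$ to the Koszul complex. The basis of the Koszul complex used in that step is the one behind Hochster's formula, and the decomposition used in §3 is the usual one for Yanagawa's squarefree modules.

We assume only that Ext can be computed from an injective resolution and $\operatorname{Tor}(-,k)$ from the Koszul complex (see Eisenbud [1995]). Degrees are compared coordinatewise, $\varepsilon_j$ is the $j$-th unit vector, and $\mathbf 1=(1,\ldots,1)$. For $\alpha\in\mathbf Z^n$ we write
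$$I_\alpha=\{j\mid \alpha_j<0\}.$$

## §1. Ext modules as truncations of local cohomology

**Theorem 1.1.** *For all $i$ and all $d\geq1$, the natural map $\operatorname{Ext}^i_R(R/B^{[d]},R)\to H^i_B(R)$ is injective, with image $\bigoplus_{\alpha\geq-d\mathbf 1}H^i_B(R)_\alpha$.*

We first write down the complex. Let $\Lambda$ be the exterior algebra over $k$ on $e_1,\ldots,e_n$, with its usual basis $e_F$, $F\subset\{1,\ldots,n\}$. Let $\partial$ be left multiplication by $e_1+\cdots+e_n$. In $k[X_1^{\pm1},\ldots,X_n^{\pm1}]\otimes_k\Lambda$, the span of the $X^\alpha e_F$ with $F\not\subset I_\alpha$ is stable under $\partial$ and under every $X_j$. Let $E$ be the quotient by this span. It is a complex of graded $R$-modules with $k$-basis
$$X^\alpha e_F,\qquad \alpha\in\mathbf Z^n,\quad F\subset I_\alpha,$$
where $X^\alpha e_F$ has degree $\alpha$ and cohomological degree $|F|$.

A monomial kills $X^\alpha e_F$ exactly when it makes one of the exponents indexed by $F$ nonnegative. Thus
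$$\operatorname{Ann}_R(X^\alpha e_F)=(X_j^{-\alpha_j}\mid j\in F).\tag{1}$$

The complex $E_\alpha$ is the exterior algebra on the $e_j$ with $j\in I_\alpha$, and its differential is multiplication by their sum. Let $\iota_j$ be the contraction, that is, the odd derivation with $\iota_j(e_l)=\delta_{jl}$. Up to sign it deletes $j$ from $F$ when $j\in F$, and it kills $e_F$ otherwise. For $j\in I_\alpha$, the Leibniz rule gives $\partial\iota_j+\iota_j\partial=\mathrm{id}$ on $E_\alpha$. Hence:
$$\textit{if } j\in I_\alpha,\textit{ every subcomplex of }E_\alpha\textit{ stable under }\iota_j\textit{ is exact.}\tag{2}$$

**Lemma 1.2.** *$E$ is an injective resolution of $R$ in the category of $\mathbf Z^n$-graded modules.*

*Proof.* If $\alpha\geq0$, then $E_\alpha=kX^\alpha$, in cohomological degree $0$. Otherwise $E_\alpha$ is exact by (2). So $E$ resolves $R$.

As a module, $E$ is the direct sum over $F$ of the modules $E(F)$ spanned by the $X^\alpha e_F$ with $\alpha$ in $U=\{\alpha\mid \alpha_j<0\text{ for all }j\in F\}$. The set $U$ is closed downwards. So a degree-preserving homomorphism $M\to E(F)$ is the same as a family of linear forms $\varphi_\alpha:M_\alpha\to k$, $\alpha\in U$, with $\varphi_\alpha=\varphi_\beta\circ X^{\beta-\alpha}$ for all $\alpha\le\beta$ in $U$. In other words,
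$$\operatorname{Hom}_R(M,E(F))_0=\operatorname{Hom}_k\Big(\varinjlim_{\alpha\in U}M_\alpha,\ k\Big).$$
Since $U$ is closed under coordinatewise maxima, it is directed. The right side is therefore exact in $M$. ∎

*Proof of Theorem 1.1.* Put
$$D=(0:_EB^{[d]})\quad\subset\quad\Gamma=\bigcup_t\,(0:_EB^t).$$
By the lemma, $H^i(D)=\operatorname{Ext}^i_R(R/B^{[d]},R)$ and $H^i(\Gamma)=\varinjlim_t\operatorname{Ext}^i_R(R/B^t,R)=H^i_B(R)$, and the natural map is induced by the inclusion.

Multiplication by a monomial is injective on the set of basis elements that it does not kill, so $D$ and $\Gamma$ are spanned by basis elements. For a squarefree monomial $m$, the power $m^d$ lies in the ideal (1) if and only if $X_j\mid m$ for some $j\in F$ with $\alpha_j\geq-d$. Also, the radical of the ideal (1) is $P_F$. Therefore
$$X^\alpha e_F\in D\iff B\subset(X_j\mid j\in F,\ \alpha_j\geq-d),\tag{3}$$
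$$X^\alpha e_F\in\Gamma\iff B\subset P_F.\tag{4}$$

If $\alpha\geq-d\mathbf 1$, the two conditions coincide, so $D_\alpha=\Gamma_\alpha$. If $\alpha_j<-d$ for some $j$, deleting $j$ from $F$ does not affect condition (3). Then $D_\alpha$ is stable under $\iota_j$, and it is exact by (2). ∎

**Example.** Take $B=(X_1X_2)\subset k[X_1,X_2]$, $d=1$ and $\alpha=(-2,-1)$. Omitting the factor $X^\alpha$, the complex $\Gamma_\alpha$ has basis $e_1,e_2,e_1e_2$, and $H^1(\Gamma_\alpha)=k$. The subcomplex $D_\alpha$ has basis $e_2,e_1e_2$, and it is exact.

## §2. Local cohomology as Koszul homology

The Alexander dual $B^\vee$ is generated by the monomials $X^F=\prod_{j\in F}X_j$ for which $X^{F^c}\notin B$. This condition says that every generator of $B$ involves a variable indexed by $F$, and it persists when $F$ is enlarged. Hence
$$X^F\in B^\vee\iff X^{F^c}\notin B\iff B\subset P_F.\tag{5}$$
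The Betti numbers of $B^\vee$ are $\beta_{p,I}(B^\vee)=\dim_k\operatorname{Tor}^R_p(B^\vee,k)_I$.

**Theorem 2.1.** *Let $\alpha\in\mathbf Z^n$ and $I=I_\alpha$.*

(a) *$H^i_B(R)_\alpha\cong\operatorname{Tor}^R_{|I|-i}(B^\vee,k)_I$.*

(b) *If $\alpha_j\neq-1$, then $X_j:H^i_B(R)_\alpha\to H^i_B(R)_{\alpha+\varepsilon_j}$ is bijective.*

*Proof.* By (4) and (5), $\Gamma_\alpha$ has as a basis the $X^\alpha e_F$ with $F\subset I$ and $X^F\in B^\vee$.

(a) The modules $\operatorname{Tor}^R_\bullet(B^\vee,k)$ are the homology of the Koszul complex $B^\vee\otimes_k\Lambda$. Its differential is $\sum_jX_j\otimes\iota_j$, and in it $e_G$ has degree $G$ and homological degree $|G|$. Its part of degree $I$ has as a basis the $X^F\otimes e_{I\setminus F}$, for the same sets $F$. So the map
$$X^\alpha e_{j_1}\cdots e_{j_i}\longmapsto X_{j_1}\cdots X_{j_i}\otimes\iota_{j_1}\cdots\iota_{j_i}(e_I)$$
matches the two bases up to sign, and it takes cohomological degree $i$ to homological degree $|I|-i$. The $\iota_j$, like the $e_j$, anticommute and square to zero. Hence the map is well defined and turns multiplication by $e_j$ into $X_j\otimes\iota_j$. It is therefore an isomorphism of complexes.

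(b) Here $I_{\alpha+\varepsilon_j}=I$, so $X_j$ carries the basis of $\Gamma_\alpha$ bijectively onto that of $\Gamma_{\alpha+\varepsilon_j}$. ∎

**Remark.** Mustață's simplicial description is not needed below, but it follows at once. Let $\Delta_I=\{F\subset I\mid X^{F^c}\in B\}$. By (4) and (5), $E_\alpha/\Gamma_\alpha$ is the reduced cochain complex of $\Delta_{I_\alpha}$, with the $p$-dimensional faces in cohomological degree $p+1$. The variables act on these quotients by restriction of cochains. If $I_\alpha\neq\emptyset$, then $E_\alpha$ is exact, and the connecting homomorphism gives
$$H^i_B(R)_\alpha\cong\widetilde H^{i-2}(\Delta_{I_\alpha};k),$$
compatibly with the action of the variables. If $I_\alpha=\emptyset$ and $B\ne0$, then $\Gamma_\alpha=0$.

## §3. The filtration by negative support

**Theorem 3.1.** *Let $M_l\subset\operatorname{Ext}^i_R(R/B,R)$ be the submodule generated by the components of degrees $-I$ with $|I|\leq l$, and let $M_{-1}=0$. Then $M_n=\operatorname{Ext}^i_R(R/B,R)$, and for $0\leq l\leq n$,*
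$$M_l/M_{l-1}\cong\bigoplus_{|I|=l}\big(R/P_I(I)\big)^{\beta_{l-i,I}(B^\vee)}.$$
*If $B\neq0$, then $M_0=0$.*

*Proof.* Write $H=H^i_B(R)$. By Theorem 1.1 with $d=1$, we have a decomposition of vector spaces
$$\operatorname{Ext}^i_R(R/B,R)=\bigoplus_IN_I,\qquad N_I=\bigoplus_{\alpha\geq-\mathbf 1,\ I_\alpha=I}H_\alpha .$$
The degrees that occur in $N_I$ are the $-I+\gamma$, with $\gamma\geq0$ supported outside $I$. By Theorem 2.1(b), $X^\gamma:H_{-I}\to H_{-I+\gamma}$ is bijective. Comparing degrees also shows where each variable sends $N_I$:
$$N_I\cong k[X_j\mid j\notin I]\otimes_kH_{-I},\qquad X_jN_I\subset N_{I\setminus\{j\}}\ \text{ for all } j.$$

Thus $\bigoplus_{|I|\leq l}N_I$ is a submodule generated by the $H_{-I}$ with $|I|\le l$, so it equals $M_l$. In particular, $M_n$ is the whole module. In $M_l/M_{l-1}=\bigoplus_{|I|=l}N_I$, the variables indexed by $I$ kill $N_I$. So this summand is the $R$-module $R/P_I\otimes_kH_{-I}$, generated in degree $-I$. By Theorem 2.1(a), $\dim_kH_{-I}=\beta_{l-i,I}(B^\vee)$.

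Finally, if $B\neq0$, then (4) gives $\Gamma_\alpha=0$ for $\alpha\geq0$, so $M_0=N_\emptyset=0$. ∎

**Remark.** The hypothesis $B\neq0$ in the last assertion, implicit in the original statement, is necessary. For $B=0$ and $i=0$ one has $M_0=R$, in agreement with the formula for the quotients.
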